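\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\LL}{\mathcal{L}ie_2}
\newcommand{\PP}{\mathcal{P}_2}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\eps}{\varepsilon}

\title{Double Orlik--Solomon algebras and rooted forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short elementary proof of the theorem of Bershtein, Dotsenko and Khoroshkin that both double Orlik--Solomon algebras have dimension $(n+1)^{n-1}$. The same method yields the duality with the bi-Hamiltonian operad.
\end{abstract}
\maketitle

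\section{Introduction.}

The ground field is $\Q$, and $[n]=\{1,\ldots,n\}$.

\subsection{Summary of results.}
The following two series of algebras were proposed by B.\,L.\,Feigin.

\begin{definition}\label{alg}
Fix $\eps=\pm1$. Let $A(n)$ be the super-commutative algebra generated by elements $x_{ij}$, $y_{ij}$ ($i\ne j$ in $[n]$), even if $\eps=1$ and odd if $\eps=-1$, subject to
\begin{gather}
x_{ji}=-\eps x_{ij},\qquad y_{ji}=-\eps y_{ij},\label{sym}\\
x_{ij}^2=x_{ij}y_{ij}=y_{ij}^2=0,\label{square}\\
z_{ij}(t)z_{jk}(t)+z_{jk}(t)z_{ki}(t)+z_{ki}(t)z_{ij}(t)=0\quad\text{for all }t\in\Q,\label{arnold}
\end{gather}
where $z_{ij}(t)=x_{ij}+t\,y_{ij}$ and $i,j,k$ are distinct. For $\eps=-1$ this is the \emph{double Orlik--Solomon algebra} $OS_2(n)$, and for $\eps=1$ it is the \emph{double even Orlik--Solomon algebra} $OS_2^+(n)$.
\end{definition}

The coefficients of $1$, $t$, $t^2$ in \eqref{arnold} are the three-term and six-term relations listed in \cite{BDK}. Our aim is a simple proof of the main theorem of that paper.

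\begin{theorem}[Bershtein--Dotsenko--Khoroshkin \cite{BDK}]\label{main}
$$\dim OS_2(n)=\dim OS_2^+(n)=(n+1)^{n-1}.$$
\end{theorem}

The proof in \cite{BDK}, written out for the even algebra, starts from a basis of the operad $\LL$ of two compatible brackets, whose dimensions had been found by Koszul duality in \cite{DK}. This basis is converted into a family of two-coloured trees, and a pairing is shown to be triangular for a recursive ordering with many stages. Other combinatorial treatments of $\LL$ are due to Liu \cite{Liu}, who uses a rewriting algorithm and a pairing with two-coloured graphs, and to Gonz\'alez D'Le\'on and Wachs \cite{GW}, who use poset topology. These treatments build their bases from two fixed generators, or two fixed brackets.

We instead give each index its own point of the pencil $z(t)$. Put
$$e_{ij}=z_{ij}(i)=x_{ij}+i\,y_{ij}.$$
The pair $e_{ij},e_{ji}$ can replace $x_{ij},y_{ij}$ as generators. Any two generators $e_{ij},e_{ik}$ have the same value of $t$, so their product can be rewritten by the \emph{three-term} relation \eqref{arnold}. This leads to the following form of Theorem~\ref{main}.

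\begin{theorem}\label{basis}
For either value of $\eps$, the products
$$e_F=\prod_{(i\to j)\in F}(x_{ij}+i\,y_{ij})$$
form a basis of $A(n)$. Here $F$ runs over all rooted forests on $[n]$, with edges directed towards the roots.
\end{theorem}

\begin{remark}
The proof of Theorem~\ref{basis} uses no operads and no outside results. It does require division by the differences $i-j$, so it does not replace the results of \cite{Liu} over arbitrary commutative rings.
\end{remark}

\subsection{Plan of the paper.}
Sections~\ref{notation} and~\ref{forests} set up the notation. Section~\ref{dimension} contains the whole proof of Theorems~\ref{main} and~\ref{basis}, for both parities at once. In Section~\ref{operad} we deduce the finer statements that \cite{BDK} proves for $OS_2^+(n)$: the duality with the bi-Hamiltonian operad and the monomial basis. The dimensions of the operads are not assumed there either.

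\subsection{Acknowledgements.}
Several ingredients are borrowed. The homomorphisms of Lemma~\ref{cut}, and the idea of getting a lower bound from them, come from \cite{BDK}; the resulting functionals are a version of Sinha's pairing between graphs and trees \cite{Si}. Liu \cite{Liu} attaches bracket monomials to rooted trees by removing branches at the root one at a time, as we do, though with other brackets. The partial order of Section~\ref{forests} is the one Chapoton uses in a triangularity argument for a different algebra \cite[\S9]{Ch}. Section~\ref{monomial} condenses a spanning argument and a count from \cite{BDK}.

\section{Definitions and notation.}\label{notation}

Definition~\ref{alg} gives an algebra $A(I)$ for any nonempty finite set $I$ of positive integers. Elements of degree one satisfy $ab=\eps ba$. We have $A(\{i\})=\Q$, and $A(2)$ has the basis $1,x_{12},y_{12}$.

Let $V_{ij}=V_{ji}$ be the span of $x_{ij}$ and $y_{ij}$. Then $V_{ij}V_{ij}=0$. Since $i\ne j$, the elements $e_{ij}=z_{ij}(i)$ and $e_{ji}=\pm z_{ij}(j)$ span $V_{ij}$. Relation \eqref{arnold} implies
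\begin{equation}\label{fork}
z_{ij}(t)\,z_{ik}(t)\in z_{ij}(t)\,V_{jk}+z_{ik}(t)\,V_{jk}.
\end{equation}

\section{Combinatorial structures.}\label{forests}

A \emph{rooted forest} on $I$ is a forest with vertex set $I$ and a chosen root in each component. We direct its edges towards the roots, so that no edge leaves a root and exactly one edge leaves any other vertex. The \emph{ancestors} of $i$ are the vertices after $i$ on its path to the root; their number is the \emph{depth} $d_F(i)$. For each rooted forest $F$ we fix an order of its edges and put $e_F=\prod_{(i\to j)\in F}e_{ij}$. The order only affects the sign.

For rooted forests $F,G$ on $I$, write $F\preceq G$ if, for every $i$, each ancestor of $i$ in $F$ is an ancestor of $i$ in $G$. This is a partial order, because a rooted forest is determined by its ancestor relation.

By Cayley's formula \cite[Proposition~5.3.2]{St}, there are $\binom{n-1}{d}n^d$ rooted forests on $[n]$ with $d$ edges, and so $(n+1)^{n-1}$ in all.

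\section{The case of the double Orlik--Solomon algebras.}\label{dimension}

\subsection{An upper bound for $\dim A(n)$.}

\begin{lemma}\label{cycle}
If $k\ge2$ and $i_1,\ldots,i_k$ are distinct, then $V_{i_1i_2}V_{i_2i_3}\cdots V_{i_ki_1}=0$.
\end{lemma}

\begin{proof}
The case $k=2$ is \eqref{square}. Let $k\ge3$, and record a monomial around the cycle as a word of length $k$ in $x$ and $y$. If two consecutive factors are replaced by $z(t)$, with the same $t$, then \eqref{fork} produces a shorter cycle, and the product vanishes by induction. Comparing coefficients of $1,t,t^2$, we see that a word with two equal adjacent letters gives zero, and that swapping adjacent letters changes the sign. A word without equal adjacent letters begins with $xyx$ or $yxy$, and acquires such letters after one swap.
\end{proof}

\begin{proposition}\label{upper}
The elements $e_F$ span $A(n)$.
\end{proposition}

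\begin{proof}
Their span $S$ contains $1$, so it suffices to show that $e_FV_{ij}\subset S$ for all $F,i,j$. If $i$ and $j$ lie in the same tree of $F$, this product is zero by Lemma~\ref{cycle}. For $i,j$ in different trees we use induction on $d_F(i)+d_F(j)$. Since $V_{ij}$ is spanned by $e_{ij}$ and $e_{ji}$, by symmetry we need only consider $e_Fe_{ij}$.

If $i$ is a root, adding the edge $i\to j$ to $F$ gives a rooted forest, so $e_Fe_{ij}\in S$. Otherwise $F$ has an edge $i\to k$. Replacing it by $i\to j$ gives a rooted forest $F'$, and \eqref{fork} with $t=i$ shows that
$$e_Fe_{ij}\in e_{F'}V_{jk}+e_FV_{jk}.$$
In both $F$ and $F'$, the vertices $j$ and $k$ lie in different trees and have depths $d_F(j)$ and $d_F(i)-1$. The right-hand side is therefore contained in $S$.
\end{proof}

\subsection{A lower bound for $\dim A(n)$.}

Tensor products of algebras are taken with the usual sign rule, so their elements of degree one also satisfy $ab=\eps ba$.

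\begin{lemma}\label{cut}
For disjoint nonempty sets $I_1,\ldots,I_m$ there is an algebra homomorphism
$$\phi\colon A(I_1\sqcup\cdots\sqcup I_m)\to A(m)\otimes A(I_1)\otimes\cdots\otimes A(I_m)$$
which, for $i\in I_p$ and $j\in I_q$, sends $z_{ij}(t)$ to $z_{ij}(t)\in A(I_p)$ if $p=q$, and to $z_{pq}(t)\in A(m)$ if $p\ne q$.
\end{lemma}

\begin{proof}
Every relation goes to a relation of one of the factors, except for \eqref{arnold} with $i,j,k$ in exactly two parts. By cyclic symmetry we may assume that $i,j$ share a part. Then $z_{ij}(t),z_{jk}(t),z_{ki}(t)$ go to elements $a,b,-\eps b$ with $b^2=0$, and the relation goes to $ab-\eps b^2-\eps ba=0$.
\end{proof}

Take $m=2$. A functional $\lambda\in A(2)^*$ defines an operation
\begin{equation}\label{op}
A(I)^*\times A(J)^*\to A(I\sqcup J)^*,\qquad (f,g)\mapsto(\lambda\otimes f\otimes g)\circ\phi,
\end{equation}
where $(\lambda\otimes f\otimes g)(u\otimes v\otimes w)=\lambda(u)f(v)g(w)$. Let $\lambda_0,\lambda_1,\lambda_2$ be the basis dual to $1,x_{12},y_{12}$. Denote the corresponding operations by $f\star g$, $\{f,g\}_1$, $\{f,g\}_2$, and put
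\begin{equation}\label{bracket}
[f,g]_r=\{f,g\}_2-r\{f,g\}_1.
\end{equation}

Let $G$ be a rooted forest on $I\sqcup J$. Deleting its \emph{crossing} edges, those between $I$ and $J$ in either direction, leaves rooted forests $G_I$ and $G_J$. For a crossing edge $i\to j$, the image of $e_{ij}$ is $\pm(x_{12}+i\,y_{12})\in A(2)$. Hence
\begin{itemize}
\item[(a)] $(f\star g)(e_G)=\pm f(e_{G_I})g(e_{G_J})$ if $G$ has no crossing edge, and this value is zero otherwise;
\item[(b)] $[f,g]_r(e_G)=\pm(i-r)f(e_{G_I})g(e_{G_J})$ if $G$ has exactly one crossing edge $i\to j$, and this value is zero otherwise.
\end{itemize}

\begin{definition}\label{functional}
For a rooted forest $F$ on a set $K$, define $f_F\in A(K)^*$ recursively.
\begin{enumerate}
\item If $K=\{i\}$, then $f_F=f_i$ is the identity map of $\Q$.
\item If $F$ is disconnected, let $I$ be the vertex set of the tree containing $\min K$, let $J=K\setminus I$, and put $f_F=f_{F_I}\star f_{F_J}$.
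\item If $F$ is a tree with root $r$ and $|K|>1$, delete the edge $c\to r$ with the smallest $c$. Let $I\ni c$ and $J\ni r$ be the vertex sets of the two resulting trees, and put $f_F=[f_{F_I},f_{F_J}]_r$.
\end{enumerate}
\end{definition}

\begin{proposition}\label{lower}
We have $f_F(e_F)\ne0$. If $f_F(e_G)\ne0$, then $G$ has the same roots as $F$, and $F\preceq G$.
\end{proposition}

\begin{proof}
We use induction on $|K|$. Case (1) is trivial, and case (2) follows from~(a). In case (3), the first assertion follows from (b), since $c\ne r$.

Now let $f_F(e_G)\ne0$ in case (3). By (b) and induction, $G_I\succeq F_I$ and $G_J\succeq F_J$ are trees with roots $c$ and $r$, and $G$ has one further edge $i\to j$, where $i\ne r$. Every vertex other than $c$ and $r$ already has its outgoing edge in $G_I$ or $G_J$, so $i=c$. Thus $G$ is a tree with root $r$. The only ancestor relations of $F$ not present in $F_I$ or $F_J$ say that $r$ is an ancestor of the vertices of $I$, and these hold in $G$. So $F\preceq G$.
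\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{basis}]
Order the rooted forests on $[n]$ by a linear extension of $\preceq$. By Proposition~\ref{lower}, the matrix $(f_F(e_G))$ is triangular with nonzero diagonal. So the $e_F$ are linearly independent. They span by Proposition~\ref{upper}, and there are $(n+1)^{n-1}$ of them.
\end{proof}

Since the degree of $e_F$ is the number of edges of $F$, we also get

\begin{corollary}
Both $OS_2(n)$ and $OS_2^+(n)$ have Hilbert series $(1+nt)^{n-1}$.
\end{corollary}

\section{The case of the bi-Hamiltonian operad.}\label{operad}

From now on $\eps=1$. Two Lie brackets $\{\,,\}_1$, $\{\,,\}_2$ are \emph{compatible} if all their linear combinations are Lie brackets. A \emph{bi-Hamiltonian algebra} has in addition a commutative associative product $\star$ for which both brackets satisfy the Leibniz rule. Let $\LL(I)$ and $\PP(I)$ be the multilinear parts of the free algebras of these two kinds on generators $a_i$, $i\in I$.

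\subsection{A spanning set for the bi-Hamiltonian operad.}

Define $[\,,]_r$ in these algebras by \eqref{bracket}, and define elements $p_F$ by the recursion of Definition~\ref{functional}, with $a_i$ in place of $f_i$.

\begin{lemma}\label{opspan}
The $p_T$, for rooted trees $T$ on $I$, span $\LL(I)$. The $p_F$, for rooted forests $F$ on $I$, span $\PP(I)$.
\end{lemma}

\begin{proof}
For $r\in I$, let $L_r(I)$ be the span of the elements
\begin{equation}\label{comb}
[b_1,[b_2,\ldots,[b_k,a_r]_r\ldots]_r]_r,\qquad b_j\in\LL(I_j),\quad I_1\sqcup\cdots\sqcup I_k=I\setminus\{r\}.
\end{equation}
If $u\in L_r(J)$ and $v\in L_s(K)$ with $J,K$ disjoint, then $r\ne s$. So any bracket of $u$ and $v$ is a linear combination of $[v,u]_r\in L_r(J\sqcup K)$ and $[u,v]_s\in L_s(J\sqcup K)$. By induction on $|I|$, this gives $\LL(I)=\sum_rL_r(I)$.

To express \eqref{comb} through the $p_T$, use induction on $|I|$ and then on $k$. We may take $b_j=p_{T_j}$. By the Jacobi identity for $[\,,]_r$, swapping $b_j$ and $b_{j+1}$ changes \eqref{comb} by an element of the same form with smaller $k$. We may therefore assume that the roots of $T_1,\ldots,T_k$ increase. Then \eqref{comb} is $p_T$, where $T$ has root $r$ and branches $T_1,\ldots,T_k$.

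The second assertion follows, since by the Leibniz rule $\PP(I)$ is spanned by products of bracket monomials.
\end{proof}

\subsection{The duality.}

\begin{lemma}\label{relations}
The operations $\star$, $\{\,,\}_1$, $\{\,,\}_2$ of \eqref{op}, extended by zero when $I\cap J\ne\varnothing$, make $\bigoplus_{\varnothing\ne I\subset[n]}A(I)^*$ a bi-Hamiltonian algebra.
\end{lemma}

\begin{proof}
Exchanging $I$ and $J$ changes the signs of $x_{12}$ and $y_{12}$, so $\star$ is symmetric and the brackets are skew-symmetric. The other identities have three arguments $f,g,h$, and all their terms vanish unless the three index sets are disjoint. In that case a composite of two operations equals $(\mu\otimes f\otimes g\otimes h)\circ\phi$, where $\mu\in A(3)^*$ is the same composite of $f_1,f_2,f_3$; indeed, the two underlying homomorphisms agree on generators. So it suffices to check the identities on $f_1,f_2,f_3$.

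Let $\{\,,\}$ correspond to a linear combination $\lambda$ of $\lambda_1$ and $\lambda_2$. For $v,w\in\{x,y\}$ write $\lambda(v)=\lambda(v_{12})$.

Both sides of the associativity law are the constant term functional. The functionals $\{f_1,f_2\star f_3\}$ and $\{f_1,f_2\}\star f_3+f_2\star\{f_1,f_3\}$ are supported in degree one, and both take the values $\lambda(v),\lambda(v),0$ on $v_{12},v_{13},v_{23}$. Finally, the sum
$$\{\{f_1,f_2\},f_3\}+\{\{f_2,f_3\},f_1\}+\{\{f_3,f_1\},f_2\}$$
is cyclically invariant and supported in degree two, which is spanned by the monomials $v_{12}w_{23}$ and their cyclic shifts. Its value on $v_{12}w_{23}$ is $\lambda(v)\lambda(w)-\lambda(v)\lambda(w)+0=0$.
\end{proof}

The substitution $a_i\mapsto f_i$ thus defines a map $\tau\colon\PP(n)\to A(n)^*$. The Hopf structure of $\PP$ makes each $\PP(I)$ a coalgebra. Writing $\Delta p=p'\otimes p''$ with summation understood, it is given by $\Delta a_i=a_i\otimes a_i$ and
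\begin{align*}
\Delta(p\star q)&=(p'\star q')\otimes(p''\star q''),\\
\Delta\{p,q\}_s&=\{p',q'\}_s\otimes(p''\star q'')+(p'\star q')\otimes\{p'',q''\}_s,\qquad s=1,2.
\end{align*}

\begin{proposition}\label{duality}
The map $\tau$ is an isomorphism of coalgebras.
\end{proposition}

\begin{proof}
It sends the spanning family $p_F$ to the family $f_F$, which is a basis of $A(n)^*$ by Section~\ref{dimension}. Hence it is bijective. The coproducts of the spaces $A(I)^*$ obey the displayed rules, because $\phi$ and $\lambda_0$ are multiplicative and $\lambda_s(uv)=\lambda_s(u)\lambda_0(v)+\lambda_0(u)\lambda_s(v)$ for $s=1,2$. So $\tau$ respects coproducts.
\end{proof}

In particular, the spanning sets of Lemma~\ref{opspan} are bases. This reproves the formulae $\dim\LL(n)=n^{n-1}$ and $\dim\PP(n)=(n+1)^{n-1}$ of \cite{DK,Liu}.

\subsection{A monomial basis for $OS_2^+(n)$.}\label{monomial}

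We finish by recovering the particular basis of \cite{BDK}. Nothing above depends on this, and with the dimension known no ordering of that basis is needed. In this subsection edges are undirected and labelled by $x$ or $y$, and we identify a forest with its monomial, up to sign.

\begin{definition}
For $\rho\in I$, define a set $\TT(I,\rho)$ of trees on $I$ by recursion on $|I|$. Such a tree consists of a path of $x$-edges $\rho=j_0,\ldots,j_k$, $k\ge0$, and, at each $j_p$, either nothing or a string whose head is joined to $j_p$ by a $y$-edge. Here
\begin{itemize}
\item a \emph{block} on $J$ is a tree of $\TT(J,\max J)$ with no string attached at the last vertex of its $x$-path; that vertex is its \emph{foot};
\item a \emph{string} is a nonempty sequence of disjoint blocks with consecutive feet joined by $y$-edges; the first foot is its \emph{head}.
\end{itemize}
Let $\FF(n)$ be the set of forests on $[n]$ in which each component lies in $\TT(I,\max I)$, where $I$ is its vertex set.
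\end{definition}

This restates the definition of the forests in \cite[\S5.2]{BDK}. Note that every tree of $\TT(J,\max J)$ is itself a string, whose first block is everything except the string attached at $j_k$.

\begin{proposition}\label{oldbasis}
The monomials of $\FF(n)$ form a basis of $OS_2^+(n)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{cycle} and Theorem~\ref{basis}, it suffices to show that every tree on $I$ lies in the span of $\TT(I,\rho)$, and that $|\TT(I,\rho)|$ is the number of rooted trees on~$I$.

For the first claim we use induction on $|I|$. Call a tree \emph{good} if each $y$-edge at $\rho$ ends at the head of a string which forms the whole branch. The \emph{type} of a tree is the pair (number of edges at $\rho$, number of $x$-edges at $\rho$), ordered lexicographically. By induction, we may rewrite each branch behind a $y$-edge at $\rho$ as a combination of strings. For $v\in\{x,y\}$, relation \eqref{arnold} allows us to replace $y_{\rho i}v_{ij}$ by $y_{\rho j}v_{ij}$ modulo trees of higher type, and so to slide each of these edges to the head of its string. By downward induction on the type, every tree is a combination of good trees.

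Next use the relation $v_{\rho i}v_{\rho j}=v_{\rho i}v_{ij}+v_{\rho j}v_{ji}$. For $v=y$, applied at $\rho$ and then at each new branching point, it turns two strings attached to $\rho$ into the sum of their shuffles. For $v=x$ it lowers the number of $x$-edges at $\rho$. We are left with good trees having at most one $y$-edge and at most one $x$-edge at $\rho$. If the $x$-edge is present and leads to the vertex $j_1$ of a branch on $J$, expand that branch in $\TT(J,j_1)$. The resulting trees lie in $\TT(I,\rho)$.

For the count, let $W(t)$ and $B(t)$ be the exponential generating functions of the numbers $w_m=|\TT([m],\rho)|$ and of the numbers $b_m$ of blocks on $[m]$. Removing the foot gives $b_m=(m-1)w_{m-1}$ for $m>1$, so $B'=1+tW'$. Removing $\rho$ leaves an optional string and an optional tree from some $\TT(J,j_1)$, so $W'=(1+tW')/(1-B)$. Hence $1-B=e^{-W}$ and $W'=(te^W)'$. Thus $W=te^W$, which is the equation for rooted trees.
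\end{proof}

Theorem~\ref{main} and Propositions~\ref{duality} and~\ref{oldbasis} give the full statement of \cite{BDK}.

\begin{theorem}
For every $n$, the algebra $OS_2^+(n)$
\begin{enumerate}
\item is isomorphic to the algebra dual to the coalgebra $\PP(n)$;
\item has dimension $(n+1)^{n-1}$;
\item has a monomial basis indexed by $\FF(n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The bases $e_F$ and $p_F$ depend on the numerical values of the indices, but $\phi$ and $\tau$ do not. They commute with relabelling and with the action of $SL_2$ on the pair $x,y$ and, dually, on the two brackets. So, as in \cite{BDK}, the $S_n\times SL_2$-character formulae of \cite{DK} for $\PP(n)$ carry over to $OS_2^+(n)$.
\end{remark}

\end{document}
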